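```latex
\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{\bf Poisson geometry, arithmetic nilmanifolds and Murphy's law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mod}{\mathcal{M}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Poiss}{\mathrm{Poiss}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
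\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
We prove a universality theorem for moduli spaces of smooth Poisson
structures on closed manifolds. For every projective scheme $V$ over
$\Q$, we construct a closed manifold whose space of Poisson structures
modulo diffeomorphisms contains $V(\R)$ as an open subset. The formal
deformations of these structures are governed by the completed local
rings of $V$. Hence every real singularity of finite type over $\Q$
occurs, with its nilpotents and without any additional smooth factor.
The same manifolds realize $V(\R)$ as an open subset of the moduli
spaces of foliations and of Dirac structures.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the following question: which spaces
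occur as local moduli spaces of $C^\infty$ Poisson structures on closed
manifolds? We show that the real locus of every projective scheme over
$\Q$ occurs, as an open subset of the full moduli space, and that formal
deformation theory recovers its scheme structure
(Theorem~\ref{thm:main}).

The Poisson structures near a given one have been classified in several
important cases. These include symplectic structures \cite{Mo65},
generic Poisson structures on surfaces \cite{Ra}, log-symplectic
structures \cite{MO}, and the Lie--Poisson spheres of compact semisimple
Lie algebras \cite{Ma1}. In each of them, the nearby structures are
parametrized by an open subset of a vector space. It is also known that
infinitesimal deformations can be obstructed, see \cite{GTZ} for the
case of symplectic foliations. Passing from obstructions to an actual
moduli space is a separate problem, because the Poisson complex is
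elliptic only in the symplectic case, so Kuranishi's method does not
apply.

In algebraic geometry, the expected answer to such questions is known
as \textit{Murphy's law}: every singularity of finite type over $\Z$
appears, up to smooth factors. It originates in the work of Mn\"ev
\cite{Mn}, and was established for representation varieties by
Kapovich and Millson \cite{KM} and for many classical moduli spaces by
Vakil \cite{Va}. We know of no earlier result of this kind for smooth
Poisson structures. Our theorem needs no smooth factors, and its proof
does not go through Mn\"ev's theorem. We write the equations of the
scheme as the condition that two vector fields on a nilmanifold commute,
and we then build a Poisson manifold whose only deformations are those
of this commuting pair.

Two classical ideas enter the construction. Hyperbolic automorphisms of
nilmanifolds defined by algebraic units go back to the example in
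Smale's survey \cite{Sm}. Suspensions of linear foliations on tori by
hyperbolic automorphisms were shown to give $C^\infty$-stable foliations
by Ghys and Sergiescu \cite{GS} and by El Kacimi Alaoui and Nicolau
\cite{EN}. These stable foliations are the closest predecessors of our
examples, and we use Diophantine estimates much as in \cite{EN}. The
iteration that produces our normal form follows the pattern of Conn
\cite{Co}, Moser \cite{Mo90} and M\u{a}rcu\c{t} \cite{Ma2}.

We now describe the contents of each section.

Section~\ref{sec:moduli} defines the moduli space and the deformation
functor, and states the universality theorem.

In Section~\ref{sec:constr}, we attach to a projective scheme $V$ a
nilmanifold $N$, defined over a totally real cubic field, and a bundle
$M$ with fiber $N$ over a real Hopf manifold. The three embeddings of
the field have different roles. One of them carries the commuting pair,
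while the other two supply Diophantine directions along the symplectic
leaves. Each real point of $V$ gives a regular Poisson structure on $M$,
and we show that the point can be read off from the symplectic
foliation.

Section~\ref{sec:homotopy} constructs homotopy operators for the Poisson
complex. Multivector fields that oscillate along $N$ are treated by
Fourier series. The remaining ones become differential forms on the Hopf
manifold once a complement to the leaves is chosen. Since $V$ may be
singular or non-reduced, we must work uniformly over a family of
bivector fields which are \textit{not} all Poisson.

In Section~\ref{sec:normal}, we use these operators to prove smooth and
formal normal forms, which complete the proof of the theorem.
Section~\ref{sec:conseq} derives the analogous results for foliations
and Dirac structures, and gives examples. In particular, every closed
manifold is homeomorphic to an open subset of a Poisson moduli space,
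and rigid Poisson manifolds can have obstructions of any prescribed
order.

The dimension of $M$ grows with $V$, and its fundamental group is
infinite. We make no claim about a fixed manifold, or about simply
connected ones.

\medskip
\noindent{\bf Notation}: We write $\X^k(M)$ for the space of $k$-vector
fields and $[\cdot,\cdot]$ for the Schouten bracket, with
$[X,P]=\Lie_XP$ and
\begin{equation}\label{eq:schouten}
[X\wedge Y,P]=X\wedge\Lie_YP-Y\wedge\Lie_XP
\end{equation}
for vector fields $X,Y$. The $C^k$-norms are denoted by $\|\cdot\|_k$.
The symbol $\lesssim$ stands for an inequality up to a constant factor,
which may depend on the fixed geometric data and on the orders of the
norms involved.

\section{Moduli of Poisson structures}\label{sec:moduli}

\subsection{Smooth and formal deformations}

Let $M$ be a closed manifold, and equip
$$
\Poiss(M):=\{\pi\in\X^2(M)\;|\;[\pi,\pi]=0\}
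$$
with the $C^\infty$-topology. The \textbf{moduli space} of Poisson
structures is the quotient $\Mod(M):=\Poiss(M)/\mathrm{Diff}(M)$, with
the quotient topology. We call $\pi$ \textbf{rigid} if its orbit is open
in $\Poiss(M)$.

By a \textbf{test algebra} we mean a finite-dimensional commutative
local $\R$-algebra $R=\R\oplus\m$, where $\m$ is the maximal ideal. A
\textbf{deformation} of $\pi$ over $R$ is an element
$\Pi\in\pi+\X^2(M)\otimes\m$ with $[\Pi,\Pi]=0$. Two deformations are
equivalent if they are related by $\exp(\Lie_X)$ for some
$X\in\X^1(M)\otimes\m$. The set of equivalence classes is denoted by
$\Def_\pi(R)$. For $R=\R[\epsilon]/(\epsilon^2)$ it is the Poisson
cohomology group $H^2_\pi(M)$.

\subsection{The universality theorem}

For a scheme $V$ of finite type over $\Q$, we give $V(\R)$ its Euclidean
topology. We denote by $\widehat{\OO}_z$ the completed local ring of
$V\times_\Q\R$ at a point $z\in V(\R)$.

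\begin{theorem}\label{thm:main}
Let $V$ be a projective scheme over $\Q$. There are a closed connected
manifold $M$ and regular Poisson structures $\pi_z$ on $M$, indexed by
$z\in V(\R)$, with the following properties:
\begin{enumerate}
\item[i)] The map $z\mapsto[\pi_z]$ is a homeomorphism from $V(\R)$ onto
an open subset of $\Mod(M)$.
\item[ii)] For each $z$, there are bijections
$\Def_{\pi_z}(R)\cong\mathrm{Hom}(\widehat{\OO}_z,R)$, natural in the
test algebra $R$. Here $\mathrm{Hom}$ denotes local homomorphisms of
$\R$-algebras.
\end{enumerate}
\end{theorem}

The proof occupies the next three sections.

\section{Poisson structures from number fields}\label{sec:constr}

\subsection{Nilmanifolds and units}\label{subsec:nil}

After a Veronese embedding, we may assume that $V$ is the subscheme of
$\mathbb{P}^{m-1}$, $m\geq 2$, defined by quadrics
$$
f_1(x,x)=\dots=f_r(x,x)=0,
$$
where the $f_i$ are symmetric bilinear forms on $\Z^m$. (A sufficiently
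high Veronese image of $V$ is cut out by quadrics and linear forms, and a
linear form can be replaced by its products with the coordinates.) Let
$\lambda_1,\dots,\lambda_m$ be the coordinate functions on $\Z^m$, and
let $\lambda_{m+1}$ be their sum. We consider the free abelian groups
$$
A=B^0=\Z^m,\qquad C^0=\wedge^2\Z^m\oplus\Z^r,\qquad
B^\mu=C^\mu=\Z\quad(1\leq\mu\leq m+1),
$$
which we call \textbf{blocks}, and the bilinear maps
$q^\mu:A\times B^\mu\to C^\mu$ given by
\begin{equation}\label{eq:q}
q^0(x,y)=(x\wedge y,f_1(x,y),\dots,f_r(x,y)),\qquad
q^\mu(x,y)=\lambda_\mu(x)\,y\quad(\mu\geq1).
\end{equation}
The map $q^0$ encodes $V$. The other ones serve only to prevent
diffeomorphisms from identifying different points of $V(\R)$.

Let $B=\oplus B^\mu$, $C=\oplus C^\mu$ and
$q=\oplus q^\mu:A\times B\to C$. For a commutative ring $R$, let $G(R)$
be the set $(A\oplus B\oplus C)\otimes R$ with the group law
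$$
(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+q(a,b')).
$$
Fix a totally real cubic field, with ring of integers $\OO$ and real
embeddings $\sigma_0,\sigma_1,\sigma_2$. These embed $\OO$ as a lattice
in $\R^3$, and $G(\OO)$ as a cocompact lattice in $G(\R)^3$. We set
$$
N:=G(\OO)\backslash G(\R)^3 .
$$
The Lie algebra $\n$ of left-invariant vector fields on $G(\R)^3$
descends to $N$. It trivializes $TN$ and preserves the Haar measure. As
a vector space, $\n$ is the direct sum of the spaces $E_i$, where $E$ is
a block, $i\in\{0,1,2\}$, and $E_i$ is the copy of $E\otimes\R$ in the
$i$-th factor. The only nonzero brackets are
\begin{equation}\label{eq:bracket}
[x,y]=q^\mu(x,y)\in C^\mu_i,\qquad x\in A_i,\; y\in B^\mu_i .
\end{equation}

Given totally positive units $\alpha,\beta_0,\dots,\beta_{m+1}\in\OO$,
multiplication by $\alpha$ on $A$, by $\beta_\mu$ on $B^\mu$ and by
$\alpha\beta_\mu$ on $C^\mu$ is an automorphism of $G(\OO)$. It induces a
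diffeomorphism $\gamma$ of $N$, which acts on $E_i$ by a positive scalar
$e^{w(E_i)}$. We call $w(E_i)$ the \textbf{weight} of $E_i$.

For each block $E$ we single out one of its three copies, denoted by
$E_+$:
$$
A_+:=A_1,\qquad B^\mu_+:=B^\mu_2,\qquad C^\mu_+:=C^\mu_1 .
$$
By \eqref{eq:bracket}, the spaces $E_+$ span an abelian subalgebra of
$\n$, which commutes with $A_0$ and $B^0_0$.

\begin{lemma}\label{lem:units}
The units can be chosen so that:
\begin{enumerate}
\item[i)] The weights $w(E_i)$ are nonzero and have pairwise distinct
absolute values.
\item[ii)] The weights of $A_0$, of $B^0_0$ and of all the $E_+$ are
positive.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P\subset\R^3$ be the plane of vectors with coordinate sum zero. By
Dirichlet's unit theorem, the vectors $(\log\sigma_i(\varepsilon))_i$,
for $\varepsilon$ a totally positive unit, form a lattice in $P$. If
$a,b^\mu\in P$ correspond to $\alpha,\beta_\mu$, then the weights are
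$a_i$, $b^\mu_i$ and $a_i+b^\mu_i$. As linear forms on $P^{m+3}$, these
are nonzero and pairwise distinct up to sign. So $i)$ only excludes
finitely many hyperplanes. The inequalities in $ii)$ hold at
$a=(1,20,-21)$, $b^\mu=(3,-9,6)$. Hence $i)$ and $ii)$ define a nonempty
open cone in $P^{m+3}$, and such a cone meets every lattice.
\end{proof}

We fix such units from now on.

\subsection{The Poisson manifolds}\label{subsec:poisson}

Let $Z_3,\dots,Z_n$ be the union of the standard bases of the spaces
$E_+$. Note that $n\geq4$. Let $w_j$ be the weight of $Z_j$ for
$j\geq3$, and put $w_1=w(A_0)$, $w_2=w(B^0_0)$. All the $w_j$ are
positive. We let $\gamma$ act on $\R^n$, with coordinates
$p_1,\dots,p_n$, by $p_j\mapsto e^{-w_j}p_j$. The quotient
$$
\Sigma:=(\R^n\setminus0)/\langle\gamma\rangle\cong S^{n-1}\times S^1
$$
is a real Hopf manifold. Using the diagonal action, we define
$$
\Mt:=(\R^n\setminus0)\times N,\qquad M:=\Mt/\langle\gamma\rangle .
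$$
Then $M$ is closed and connected, being a bundle over $\Sigma$ with fiber
$N$. We identify tensors on $M$ with $\gamma$-invariant tensors on $\Mt$.
The vector field $\partial_j:=\partial/\partial p_j$ has weight $-w_j$,
in the sense that $\gamma_*\partial_j=e^{-w_j}\partial_j$.

Given $x,y\in\R^m$, let $Z_1\in A_0$ be the copy of $x$ and let
$Z_2\in B^0_0$ be the copy of $y$. The bivector field
\begin{equation}\label{eq:pi}
\pi(x,y):=\sum_{j=1}^n Z_j\wedge\partial_j
\end{equation}
is $\gamma$-invariant, so it is defined on $M$. By \eqref{eq:schouten},
\begin{equation}\label{eq:d}
[\pi(x,y),\cdot\,]=d'+d'',\qquad
d'=\sum_j Z_j\wedge\Lie_{\partial_j},\qquad
d''=-\sum_j\partial_j\wedge\Lie_{Z_j}.
\end{equation}
The only pair among the $Z_j$ that may fail to commute is $Z_1,Z_2$.
Therefore
\begin{equation}\label{eq:jac}
[\pi(x,y),\pi(x,y)]=2\,q^0(x,y)\wedge\partial_1\wedge\partial_2,
\end{equation}
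where $q^0(x,y)$ is viewed in $C^0_0$.

If $[x]\in V(\R)$, it follows that $\pi(x,x)$ is a regular Poisson
structure of rank $2n$. We denote its symplectic foliation by $\F_x$.
For $t\neq0$, the diffeomorphism of $M$ which multiplies $p_1$ and $p_2$
by $t$ takes $\pi(x,x)$ to $\pi(tx,tx)$. We obtain a continuous map
\begin{equation}\label{eq:Phi}
\Phi:V(\R)\longrightarrow\Mod(M),\qquad [x]\mapsto[\pi(x,x)].
\end{equation}

\subsection{Recovering the parameter}\label{subsec:recover}

For $\lambda\in(\R^m)^*$, let $\theta_\lambda$ be the left-invariant
1-form which equals $\lambda$ on $A_0$ and vanishes on the other $E_i$.
It is closed, and we regard it as a form on $\Mt$.

\begin{lemma}\label{lem:invariant}
Let $R$ be a test algebra (possibly $\R$), let $x,y\in R^m$, and let
$\lambda:R^m\to R$ be $R$-linear. The class of $\theta_\lambda$ in
$H^1(\Mt)\otimes R$ has a representative $\theta$ with
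$i_\theta\pi(x,y)=0$ if and only if $\lambda(x)=0$.
\end{lemma}

\begin{proof}
We have $i_{\theta_\lambda}\pi(x,y)=\lambda(x)\partial_1$, which gives
one implication. Conversely, suppose that $\theta=\theta_\lambda+df$
satisfies $i_\theta\pi(x,y)=0$. The coefficient of $\partial_1$ in this
equation is $\lambda(x)+Z_1(f)=0$. Integrating over a fiber
$\{p\}\times N$, we get $\lambda(x)=0$.
\end{proof}

\begin{proposition}\label{prop:inj}
Let $[x],[x']\in V(\R)$. If a diffeomorphism of $M$ takes $\F_x$ to
$\F_{x'}$, then $[x]=[x']$. In particular, $\Phi$ is injective.
\end{proposition}

\begin{proof}
By Nomizu's theorem \cite{No}, the de Rham cohomology of a compact
nilmanifold is computed by left-invariant forms. Since $n\geq4$, this
gives $H^k(\Mt)=H^k(\n)$ for $k\leq2$. The eigenvalues of $\gamma^*$ on
$H^1(\Mt)$ are thus among the numbers $e^{w(E_i)}$. None of these equals
$1$, so $b_1(M)=1$ by the Wang sequence. Hence $\Mt$ is the unique
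connected infinite cyclic cover of $M$. It follows that the given
diffeomorphism has a lift $\psi$ to $\Mt$, and that
$\psi\gamma\psi^{-1}=\gamma^{\pm1}$.

By Lemma~\ref{lem:units}, $e^{w_1}$ is an eigenvalue of $\gamma^*$ on
$H^1(\Mt)$ and $e^{-w_1}$ is not. So the sign above is positive, and
$\psi^*$ preserves the eigenspaces $A_0^*$ and $(B_0^\mu)^*$ of
$H^1(\Mt)$.

Fix $\mu\geq1$, and let $\zeta$ span the line $(B^\mu_0)^*$. By comparing
weights, we see that $\theta_\lambda\wedge\zeta$ is exact if and only if
it is the differential of an element of $(C^\mu_0)^*$. By \eqref{eq:q}
and \eqref{eq:bracket}, this means that $\lambda\in\R\lambda_\mu$. Since
$\psi^*$ preserves cup products, its restriction to $A_0^*$ preserves
each of the lines $\R\lambda_1,\dots,\R\lambda_{m+1}$. This restriction
is therefore a scalar.

Finally, $\psi^*$ matches the closed 1-forms vanishing on $\F_{x'}$ with
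those vanishing on $\F_x$. Lemma~\ref{lem:invariant} then shows that $x$
and $x'$ have the same annihilator.
\end{proof}

\section{Homotopy operators}\label{sec:homotopy}

In this section and the next, we fix $x_0\in\R^m$ with $[x_0]\in V(\R)$
and a complement $W$ of $\R x_0$ in $\R^m$. Let $W_A\subset A_0$ and
$W_B\subset B^0_0$ be the two copies of $W$. We consider the
finite-dimensional spaces
$$
\W:=(W_A\wedge\partial_1)\oplus(W_B\wedge\partial_2)\subset\X^2(M),\qquad
\K:=C^0_0\wedge\partial_1\wedge\partial_2\subset\X^3(M),
$$
and we fix a norm $|\cdot|$ on $\W$. For
$v=\xi\wedge\partial_1+\eta\wedge\partial_2\in\W$, we set
$$
\pi_v:=\pi(x_0+\xi,x_0+\eta)=\pi_0+v,\qquad
d_v:=[\pi_v,\cdot\,]=d_v'+d_v'',
$$
as in \eqref{eq:d}. We do not assume that $\pi_v$ is Poisson. From
\eqref{eq:jac}, its polarization, and the Jacobi identity, we have
\begin{equation}\label{eq:K}
[\pi_v,\pi_v]\in\K,\qquad d_v\W\subseteq\K,\qquad
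d_v^2=\tfrac12[[\pi_v,\pi_v],\cdot\,].
\end{equation}

A family of linear operators $L_v$ on multivector fields is called
\textbf{tame} if there is an $s$ such that
$\|L_vP\|_k\lesssim\|P\|_{k+s}$ for all $k$, uniformly for $|v|\leq1$.
Sums and compositions of tame families are tame.

\subsection{The oscillating part}

For a block $E$, let $\T_E$ be the torus $E\otimes(\R^3/\OO)$. Order the
blocks so that the $C^\mu$ come first. Dividing by these tori one at a
time presents $N$ as a tower of principal torus bundles over a point.
Each torus is central at its own stage, so its action commutes with right
translations. Let $\mathcal{C}_E\subset C^\infty(N)$ be the space of
functions which come from the total space of the $\T_E$-bundle and have
average zero along its fibers. Successive averaging gives
$$
C^\infty(N)=\R\oplus\bigoplus_E\mathcal{C}_E .
$$
The projections onto the summands are bounded in every $C^k$-norm, and
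they commute with $\n$ and with $\gamma$.

We write multivector fields on $\Mt$ in the frame given by $\n$ and the
$\partial_j$, and we decompose their coefficients for each fixed $p$.
Passing to $\gamma$-invariants, we obtain
\begin{equation}\label{eq:decomp}
\X^\bullet(M)=\X^\bullet_0\oplus\bigoplus_E\X^\bullet_E,
\end{equation}
where the elements of $\X_0^\bullet$ have coefficients depending only on
$p$. By \eqref{eq:d}, every $d_v$ preserves this decomposition.

\begin{lemma}\label{lem:osc}
For each block $E$ there is a tame operator
$h_E:\X^\bullet_E\to\X^{\bullet-1}_E$ such that $d_vh_E+h_Ed_v=\Id$ for
all $v\in\W$.
\end{lemma}

\begin{proof}
In this proof, $j$ runs over the indices with $Z_j\in E_+$. Say that
$E_+=E_i$, and let $w$ be its weight.

We first invert $\Delta:=-\sum_jZ_j^2$ on $\mathcal{C}_E$. The characters
of $\T_E$ are indexed by vectors $\kappa$ with entries in the fractional
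ideal dual to $\OO$ under the trace form. On the Fourier component
$f_\kappa$ of $f\in\mathcal{C}_E$, the operator $\Delta$ is
multiplication by $4\pi^2|\sigma_i(\kappa)|^2$. The field norm of a
nonzero element of a fractional ideal is bounded away from zero. Applying
this to a nonzero entry of $\kappa$, we get
$$
|\sigma_i(\kappa)|\gtrsim|\kappa|^{-2}\quad(\kappa\neq0),\qquad
\mbox{where }\;|\kappa|:=\max_l|\sigma_l(\kappa)| .
$$
Integration by parts over $\T_E$ gives
$\|f_\kappa\|_k\lesssim|\kappa|^{-s}\|f\|_{k+s}$. Hence $\Delta$ is
invertible, and $\|\Delta^{-1}f\|_k\lesssim\|f\|_{k+s}$ for
$s=\dim\T_E+5$. The same holds for functions which depend on $p$ as a
parameter.

Now consider the multivector fields on $\Mt$ with coefficients in
$\mathcal{C}_E$. On these, $\Lie_{Z_j}=Z_j+\ad_{Z_j}$, where the first
term acts on the coefficients and the second on the frame. All these
terms commute with each other, and the $\ad_{Z_j}$ are nilpotent. So
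$$
D:=-\sum_j\Lie_{Z_j}^2
$$
differs from $\Delta$ by a nilpotent differential operator commuting with
$\Delta$. A finite geometric series inverts $D$, with a fixed loss of
derivatives. We define
$$
h_E:=D^{-1}\sum_j\Lie_{Z_j}\,i_{dp_j}.
$$
By \eqref{eq:d}, $d_v\,i_{dp_j}+i_{dp_j}d_v=-\Lie_{Z_j}$. Moreover
$\Lie_{Z_j}\pi_v=0$ for every $v$, so $d_v$ commutes with $\Lie_{Z_j}$
and with $D^{-1}$. This proves that $d_vh_E+h_Ed_v=\Id$.

Conjugation by $\gamma_*$ multiplies both $\Lie_{Z_j}$ and $i_{dp_j}$ by
$e^w$, and it multiplies $D$ by $e^{2w}$. Hence $h_E$ commutes with
$\gamma_*$ and acts on $\X_E^\bullet$. Its tameness follows from the
estimates above, applied over a compact subset of $\R^n\setminus0$ which
covers $\Sigma$.
\end{proof}

\subsection{Multivector fields as differential forms}

To treat $\X_0^\bullet$, we choose a complement to the leaves of $\pi_0$.
Here $Z_1$ and $Z_2$ denote the copies of $x_0$. Let $\cc\subset\n$ be
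the sum of $W_A$, $W_B$, and all the $E_i$ other than $A_0$, $B^0_0$ and
the $E_+$. Then
\begin{equation}\label{eq:compl}
\n=\mathrm{span}(Z_1,\dots,Z_n)\oplus\cc .
\end{equation}
The space $F:=\cc\oplus\mathrm{span}(\partial_1,\dots,\partial_n)$ is a
diagonalizable representation of $\langle\gamma\rangle$. It defines a sum
of flat line bundles over $\Sigma$, which we also denote by $F$. Since
$Z_j$ and $dp_j$ transform in the same way under $\gamma_*$, the
substitution $Z_j\mapsto dp_j$ gives an isomorphism
\begin{equation}\label{eq:forms}
\X_0^k\cong\bigoplus_{i=0}^k\Omega^i(\Sigma,\wedge^{k-i}F),
\end{equation}
under which $d_0'$ becomes the de Rham differential.

\begin{lemma}\label{lem:cohom}
The cohomology of $(\X_0^\bullet,d_0')$ in degree $2$ is
$H^0(\Sigma,\wedge^2F)=\W$.
\end{lemma}

\begin{proof}
A flat line bundle on $\Sigma\cong S^{n-1}\times S^1$ with holonomy
$e^w\neq1$ has no cohomology. All weights of $F$ are nonzero, so
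$H^1(\Sigma,F)=0$. Also $H^2(\Sigma,\R)=0$, because $n\geq4$.

It remains to find the weight zero part of $\wedge^2F$. By
Lemma~\ref{lem:units}, two weights of $\cc$ never add up to zero, and
neither do two of the numbers $-w_j$. The only weight spaces of $\cc$
whose weight is one of the $w_j$ are $W_A$ (for $j=1$) and $W_B$ (for
$j=2$). So the weight zero part is $\W$.
\end{proof}

Choose metrics on $\Sigma$ and on the line bundles making up $F$. Hodge
theory provides tame operators $h$ and $\pr$ on $\X_0^\bullet$ with
$$
d_0'h+hd_0'=\Id-\pr,
$$
where $\pr$ is the harmonic projection. By Lemma~\ref{lem:cohom},
$\pr(\X^2_0)=\W$. The operator $h$ acts separately on each line bundle in
\eqref{eq:forms}, so it preserves the number of factors $\partial_j$. It
also lowers the form degree, so it vanishes on
$\K\subset\Omega^0(\Sigma,\wedge^3F)$.

\subsection{Combining the homotopies}

\begin{proposition}\label{prop:homotopy}
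There are tame families of operators
$h_v:\X^\bullet(M)\to\X^{\bullet-1}(M)$, $\pr_v:\X^2(M)\to\W$ and
$\nu_v:\X^2(M)\to\X^2(M)$ such that
\begin{equation}\label{eq:homotopy}
d_vh_v+h_vd_v=\Id-\pr_v+\nu_v\;\;\mbox{ on }\X^2(M),\qquad
\nu_v^3=0,\qquad h_v(\K)=0 .
\end{equation}
\end{proposition}

\begin{proof}
We define the operators on each summand of \eqref{eq:decomp}. On
$\X_E^\bullet$ we take $h_v=h_E$ and $\pr_v=\nu_v=0$.

For $v=\xi\wedge\partial_1+\eta\wedge\partial_2$, consider the change of
frame which sends $Z_1$ to $Z_1+\xi$ and $Z_2$ to $Z_2+\eta$, and which
fixes $Z_3,\dots,Z_n$ and $F$. It preserves weights, so it induces an
automorphism $\tau_v$ of $\X_0^\bullet$, with inverse $\tau_{-v}$. This
automorphism fixes $\W$ and $\K$ pointwise, and
$d_v'=\tau_vd_0'\tau_v^{-1}$. On $\X_0^\bullet$ we set
$$
h_v:=\tau_vh\tau_v^{-1},\qquad \pr_v:=\tau_v\,\pr\,\tau_v^{-1},\qquad
\nu_v:=d_v''h_v+h_vd_v'' .
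$$
The first and last identities in \eqref{eq:homotopy} are then clear. The
operator $\nu_v$ raises the number of factors $\partial_j$ by one, so its
cube vanishes on bivector fields.
\end{proof}

We abbreviate $T_v:=\Id-d_vh_v-\pr_v$ and $e_v:=h_vd_v^2h_v$, viewed as
operators on $\X^2(M)$. For $\delta\in\X^2(M)$, let
\begin{equation}\label{eq:Xu}
X:=h_v(\Id+T_v+T_v^2)\delta\in\X^1(M),\qquad
u:=\pr_v(\Id+T_v+T_v^2)\delta\in\W .
\end{equation}

\begin{lemma}\label{lem:remainder}
With this notation,
\begin{equation}\label{eq:remainder}
\delta-d_vX-u=(\Id-\nu_v+\nu_v^2)\,h_vd_v\delta
-(e_v+e_vT_v-\nu_ve_v)\,\delta .
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $v$. The left-hand side is
$\delta-(\Id-T)(\Id+T+T^2)\delta=T^3\delta$. By \eqref{eq:homotopy},
$T=hd-\nu$ and $\nu^3=0$, so
$$
T^3=hd\,T^2-\nu\,hd\,T+\nu^2\,hd .
$$
By \eqref{eq:K} and $h(\K)=0$, we have $hd\,\pr=0$. Hence $hd\,T=hd-e$
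and $hd\,T^2=hd-e-eT$. Substituting these gives \eqref{eq:remainder}.
\end{proof}

The next estimate is the reason why the singularities of $V$ cause no
difficulty: the parameter $v$ never has to be projected back to $V$.

\begin{proposition}\label{prop:step}
There is an integer $s\geq1$ with the following property. If $|v|\leq1$,
$\|\delta\|_1\leq1$ and $\pi_v+\delta$ is Poisson, then for all $k\geq0$
$$
\|X\|_k\lesssim\|\delta\|_{k+s},\qquad |u|\lesssim\|\delta\|_s,\qquad
\|\delta-d_vX-u\|_0\lesssim\|\delta\|_s^2 .
$$
\end{proposition}

\begin{proof}
The first two estimates express the tameness of the operators in
\eqref{eq:Xu}. The Poisson condition reads
\begin{equation}\label{eq:MC}
[\pi_v,\pi_v]+2d_v\delta+[\delta,\delta]=0 .
\end{equation}
Applying $h_v$, which kills $[\pi_v,\pi_v]\in\K$, we get
$h_vd_v\delta=-\frac12h_v[\delta,\delta]$. So the first term on the right
of \eqref{eq:remainder} has $C^0$-norm $\lesssim\|\delta\|_s^2$ for $s$
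large enough.

Equation \eqref{eq:MC} also gives
$\|[\pi_v,\pi_v]\|_0\lesssim\|\delta\|_1$. Since $\K$ is
finite-dimensional, the same bound holds for every $C^k$-norm of
$[\pi_v,\pi_v]$. By \eqref{eq:K}, it follows that
$\|d_v^2P\|_k\lesssim\|\delta\|_1\|P\|_{k+1}$ for all $P$. Each of the
remaining terms of \eqref{eq:remainder} is obtained from $\delta$ by
applying $d_v^2$ and tame operators. So it has $C^0$-norm
$\lesssim\|\delta\|_1\|\delta\|_s$ for $s$ large enough.
\end{proof}

\section{The normal form}\label{sec:normal}

\subsection{Nearby Poisson structures}

\begin{theorem}\label{thm:normal}
For every $\epsilon>0$ there is a neighborhood $\mathcal{U}$ of $\pi_0$
in $\Poiss(M)$ with the following property: for each
$\Pi\in\mathcal{U}$ there are a diffeomorphism $\psi$ of $M$ and an
element $v\in\W$, with $|v|<\epsilon$, such that $\psi^*\Pi=\pi_v$.
\end{theorem}

We first describe one step of the iteration. Let $s$ be as in
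Proposition~\ref{prop:step}, and put $\rho:=s+2$. The smoothing operators
$S_t$ and the standard estimates that we use are recalled in the
Appendix.

\begin{lemma}\label{lem:onestep}
There is a constant $\epsilon_0>0$ with the following property. Suppose
that $\pi_v+\delta$ is Poisson, with $|v|\leq1$ and
$\|\delta\|_\rho\leq\epsilon_0$, and let $t\geq1$. Let $X,u$ be given by
\eqref{eq:Xu}, let $\phi$ be the time-one flow of $Y:=S_tX$, and write
$$
\phi^*(\pi_v+\delta)=\pi_{v+u}+\delta^+ .
$$
Then, for all $k\geq\rho$,
\begin{equation}\label{eq:lowhigh}
\|\delta^+\|_0\lesssim\|\delta\|_\rho^2+t^{\rho-k}\|\delta\|_k,\qquad
\|\delta^+\|_k\lesssim t^\rho\|\delta\|_k ,
\end{equation}
with constants independent of $v$, $\delta$ and $t$.
\end{lemma}

\begin{proof}
We have $\|Y\|_2\lesssim\|\delta\|_\rho$. So, for small $\epsilon_0$,
both Proposition~\ref{prop:step} and the estimate \eqref{eq:flow} for the
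flow $\phi_\tau$ of $Y$ apply. Since $[Y,\pi_v]=-d_vY$, Taylor's formula
gives
$$
\delta^+=(\delta-d_vX-u)+d_v(X-Y)
+\int_0^1\phi_\tau^*\big([Y,\delta]+(1-\tau)[Y,[Y,\pi_v]]\big)\,d\tau .
$$
The first and last terms have $C^0$-norm $\lesssim\|\delta\|_\rho^2$. For
the middle term, \eqref{eq:smooth} gives
$$
\|d_v(X-Y)\|_0\lesssim t^{\rho-k}\|X\|_{k-\rho+1}
\lesssim t^{\rho-k}\|\delta\|_k .
$$
This proves the first inequality.

For the second one, we write
$$
\delta^+=\phi^*\delta+\int_0^1\phi_\tau^*[Y,\pi_v]\,d\tau-u .
$$
By \eqref{eq:flow}, $\|\delta^+\|_k\lesssim\|\delta\|_k+\|Y\|_{k+1}+|u|$.
It remains to note that $|u|\lesssim\|\delta\|_k$ and that
$\|Y\|_{k+1}\lesssim t^{s+1}\|X\|_{k-s}\lesssim t^{s+1}\|\delta\|_k$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:normal})]
Let $t_0$ be a large number, and set $t_{i+1}=t_i^{3/2}$. We define
$\mathcal{U}$ by the condition $\|\Pi-\pi_0\|_{12\rho}<t_0^{-3\rho}$.
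Starting from $v_0=0$ and $\delta_0=\Pi-\pi_0$, we apply
Lemma~\ref{lem:onestep} repeatedly, with $t=t_i$ at the $i$-th step. This
produces $Y_i$, $\phi_i$, $u_i$, and the new data $v_{i+1}=v_i+u_i$,
$\delta_{i+1}=\delta_i^+$. We claim that, for $t_0$ large enough, every
step is defined and
\begin{equation}\label{eq:induct}
\|\delta_i\|_0\leq t_i^{-3\rho},\qquad
\|\delta_i\|_{12\rho}\leq t_i^{3\rho}.
\end{equation}

This holds for $i=0$. Assume that it holds up to $i$. By interpolation,
$\|\delta_j\|_\rho\lesssim t_j^{-5\rho/2}$ for $j\leq i$. Hence
\begin{equation}\label{eq:v}
|v_i|\leq\sum_{j<i}|u_j|\lesssim\sum_{j\geq0}t_j^{-5\rho/2},
\end{equation}
and the right-hand side tends to zero as $t_0\to\infty$. So the
hypotheses of Lemma~\ref{lem:onestep} hold at the $i$-th step. With
$k=12\rho$, the inequalities \eqref{eq:lowhigh} give
$$
\|\delta_{i+1}\|_0\lesssim t_i^{-5\rho}+t_i^{-8\rho},\qquad
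\|\delta_{i+1}\|_{12\rho}\lesssim t_i^{4\rho}.
$$
The constants do not depend on $i$, $t_0$ or $\Pi$, and
$t_{i+1}^{3\rho}=t_i^{9\rho/2}$. This proves \eqref{eq:induct} for $i+1$
when $t_0$ is large.

We now check convergence in all norms. Fix $k\geq\rho$, and let
$b_i:=t_i^{-3\rho}\|\delta_i\|_{3k}$. By \eqref{eq:lowhigh},
$b_{i+1}\lesssim t_i^{-\rho/2}b_i$, so the sequence $b_i$ is bounded.
Interpolating between the norms of orders $0$ and $3k$, we find that
$\|\delta_i\|_k=O(t_i^{-\rho})$ as $i\to\infty$. Thus $\delta_i\to0$ in
$C^\infty$, and $\sum_i\|Y_i\|_k<\infty$ for every $k$. As recalled in
the Appendix, the compositions $\psi_i:=\phi_0\circ\dots\circ\phi_{i-1}$
then converge in $C^\infty$ to a diffeomorphism $\psi$. By \eqref{eq:v},
the $v_i$ converge to some $v\in\W$, and $|v|<\epsilon$ if $t_0$ is
large. Passing to the limit in $\psi_i^*\Pi=\pi_{v_i}+\delta_i$ gives
$\psi^*\Pi=\pi_v$.
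\end{proof}

\subsection{Formal deformations}

\begin{proposition}\label{prop:formal}
Every deformation of $\pi_0$ over a test algebra $R=\R\oplus\m$ is
equivalent to $\pi_v$ for some $v\in\W\otimes\m$.
\end{proposition}

\begin{proof}
Suppose that the deformation has the form $\Pi=\pi_v+\delta$, with
$v\in\W\otimes\m$ and $\delta\in\X^2(M)\otimes\m^k$. This is certainly
the case for $k=1$. We extend all operators $R$-linearly and compute
modulo $\m^{k+1}$.

Equation \eqref{eq:MC} gives $[\pi_v,\pi_v]+2d_0\delta\equiv0$. Since
$[\pi_v,\pi_v]\in\K\otimes R$, we get $h_0d_0\delta\equiv0$. Define $X$
and $u$ by \eqref{eq:Xu}, using the operators at the parameter $0$. Their
coefficients lie in $\m^k$. As $\pi_0$ is Poisson, we have $e_0=0$, and
\eqref{eq:remainder} shows that $\delta\equiv d_0X+u$. Therefore
$$
\exp(\Lie_X)\Pi\equiv\Pi-d_0X\equiv\pi_{v+u}.
$$
Since $\m$ is nilpotent, the result follows by induction on $k$.
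\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

For each $z\in V(\R)$, choose a representative $x_0\in\R^m$ and put
$\pi_z:=\pi(x_0,x_0)$. We use the notation of Section~\ref{sec:homotopy}
for this $x_0$.

Let $\xi,\eta\in W\otimes R$, where $R$ is a test algebra (possibly
$\R$). By \eqref{eq:jac}, the bivector field $\pi(x_0+\xi,x_0+\eta)$ is
Poisson if and only if $q^0(x_0+\xi,x_0+\eta)=0$. The component of
$(x_0+\xi)\wedge(x_0+\eta)$ in $x_0\wedge W$ is $x_0\wedge(\eta-\xi)$. So
the Poisson condition is equivalent to
\begin{equation}\label{eq:chart}
\xi=\eta,\qquad f_i(x_0+\xi,x_0+\xi)=0\quad(1\leq i\leq r).
\end{equation}
The equations on the right are those of $V\times_\Q\R$ in the affine
chart $x_0+W$.

\medskip
\noindent\textit{Proof of i).} The map $\Phi$ of \eqref{eq:Phi} is
continuous, and it is injective by Proposition~\ref{prop:inj}. Let
$U\subseteq V(\R)$ be open, and let $z\in U$. By Theorem~\ref{thm:normal}
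and \eqref{eq:chart}, every Poisson structure close enough to $\pi_z$ is
diffeomorphic to some $\pi(x,x)$ with $[x]\in U$. The preimage of
$\Phi(U)$ in $\Poiss(M)$ is the union of the orbits of the $\pi_z$,
$z\in U$, and we have just seen that it contains a neighborhood of each
such $\pi_z$. Being invariant under diffeomorphisms, it is open. Hence
$\Phi$ is an open map.

\medskip
\noindent\textit{Proof of ii).} The set
$\mathrm{Hom}(\widehat{\OO}_z,R)$ consists of the points
$x\in x_0+W\otimes\m$ with $f_i(x,x)=0$ for all $i$. The assignment
$x\mapsto\pi(x,x)$ defines a natural map from this set to
$\Def_{\pi_z}(R)$. It is surjective by Proposition~\ref{prop:formal} and
\eqref{eq:chart}.

Suppose that $\exp(\Lie_X)\pi(x,x)=\pi(x',x')$. The operator
$\exp(\Lie_X)$ is compatible with contractions and acts trivially on
$H^1(\Mt)\otimes R$. By Lemma~\ref{lem:invariant}, the vectors $x$ and
$x'$ are annihilated by the same $R$-linear forms. Since both lie in
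$x_0+W\otimes\m$, they are equal. This completes the proof of
Theorem~\ref{thm:main}. \hfill$\square$

\section{Consequences and examples}\label{sec:conseq}

\subsection{Foliations and Dirac structures}

Let $\Mod_{\mathrm{fol}}(M)$ be the space of involutive subbundles of
$TM$, with the $C^\infty$-topology, modulo diffeomorphisms. Similarly,
let $\Mod_{\mathrm{Dir}}(M)$ be the space of Dirac structures in
$TM\oplus T^*M$ \cite{Cou}, modulo diffeomorphisms and gauge
transformations by closed 2-forms \cite{SW}.

\begin{theorem}\label{thm:fol}
Let $V$ be a projective scheme over $\Q$, and let $M$ be the manifold of
Section~\ref{subsec:poisson}. The assignments $[x]\mapsto\F_x$ and
$[x]\mapsto\mathrm{graph}(\pi(x,x))$ induce homeomorphisms from $V(\R)$
onto open subsets of $\Mod_{\mathrm{fol}}(M)$ and
$\Mod_{\mathrm{Dir}}(M)$, respectively.
\end{theorem}

\begin{proof}
Both maps are continuous. Gauge transformations do not change the leaves
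of a Dirac structure, so both maps are injective by
Proposition~\ref{prop:inj}. A Dirac structure close to the graph of
$\pi_0=\pi(x_0,x_0)$ is the graph of a Poisson structure close to
$\pi_0$. So the second map is open, by the argument used for $\Phi$.

For the first map, let $\theta^1,\dots,\theta^n$ be the left-invariant
1-forms which are dual to $Z_1,\dots,Z_n$ and vanish on the complement
$\cc$ of \eqref{eq:compl}. The 1-form $\sum_jp_j\theta^j$ is
$\gamma$-invariant. Its differential is a closed 2-form $\omega$ on $M$,
which restricts to $\sum_jdp_j\wedge\theta^j$ on the leaves of
$\F_{x_0}$. Changing the sign of $\omega$ if necessary, we may assume
that this restriction is the leafwise symplectic form of $\pi_0$.

If $\F$ is a foliation close to $\F_{x_0}$, then $\omega$ is still
symplectic on its leaves. This defines a Poisson structure with
symplectic foliation $\F$, which depends continuously on $T\F$. By
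Theorem~\ref{thm:normal} and \eqref{eq:chart}, $\F$ is diffeomorphic to
$\F_x$ for some $[x]\in V(\R)$ close to $[x_0]$. Hence the first map is
open too.
\end{proof}

\subsection{Sing\iffalse\fi ularities and topological types}

Every affine scheme of finite type over $\Q$ is an open subscheme of a
projective one. Theorem~\ref{thm:main} therefore gives Murphy's law in
the following form.

\begin{corollary}\label{cor:murphy}
Let $V$ be a scheme of finite type over $\Q$, and let $z\in V(\R)$. There
is a closed Poisson manifold $(M,\pi)$ such that the germ of $\Mod(M)$ at
$[\pi]$ is homeomorphic to the germ of $V(\R)$ at $z$, and such that
$\Def_\pi$ is pro-represented by $\widehat{\OO}_z$.
\end{corollary}

At the topological level, the restriction to rational coefficients can be
dropped.

\begin{corollary}\label{cor:top}
Every real algebraic subset of a Euclidean space, and every closed smooth
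manifold, is homeomorphic to an open subset of $\Mod(M)$ for some closed
manifold $M$. The same holds for $\Mod_{\mathrm{fol}}(M)$ and
$\Mod_{\mathrm{Dir}}(M)$.
\end{corollary}

\begin{proof}
By the Nash--Tognoli theorem \cite{To}, every closed smooth manifold is
diffeomorphic to a real algebraic set. By Parusi\'nski and Rond
\cite{PR}, every real algebraic set is homeomorphic to one defined by
polynomials with coefficients in a number field $L\subset\R$. View the
affine $L$-scheme defined by these polynomials as a scheme over $\Q$. Its
real locus is a disjoint union indexed by the real embeddings of $L$, and
it contains the given set as an open subset. Now apply
Theorems~\ref{thm:main} and \ref{thm:fol} to a projective closure.
\end{proof}

\begin{example}[Obstructions of prescribed order]
Let $V=\mathrm{Spec}\,\Q[t]/(t^{k+1})$, with $k\geq1$. The resulting
Poisson manifold is rigid, although $H^2_\pi(M)\cong\R$. Its deformations
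over $\R[\epsilon]/(\epsilon^{j+1})$ correspond to the elements $t$ of
the maximal ideal with $t^{k+1}=0$. So a nontrivial infinitesimal
deformation extends to order $k$, but not to order $k+1$.
\end{example}

\begin{example}[A cusp]
Let $z$ be the singular point of the curve $y^2=x^3$. Near $[\pi]$, the
moduli space is homeomorphic to an interval, and $H^2_\pi(M)\cong\R^2$.
Every formal arc through the cusp has zero velocity. Hence $\pi$ has
nontrivial deformations, but no nonzero class in $H^2_\pi(M)$ is tangent
to a formal one-parameter deformation.
\end{example}

\appendix

\section{Appendix}

We list the standard facts about a closed manifold that were used in
Section~\ref{sec:normal}; see \cite{Ha} and \cite[Sec.~3]{Ma2}.

The $C^k$-norms of tensor fields satisfy the \textbf{interpolation
inequalities}
$$
\|P\|_j\lesssim\|P\|_0^{1-j/k}\,\|P\|_k^{j/k},\qquad 0\leq j\leq k .
$$
There are linear \textbf{smoothing operators} $S_t$ on vector fields, for
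$t\geq1$, such that
\begin{equation}\label{eq:smooth}
\|S_tX\|_{k+j}\lesssim t^j\|X\|_k,\qquad
\|X-S_tX\|_k\lesssim t^{-j}\|X\|_{k+j},\qquad j,k\geq0,
\end{equation}
with constants independent of $t$.

If $\|Y\|_1$ is smaller than a fixed constant, then the flow $\phi_\tau$
of $Y$ satisfies
\begin{equation}\label{eq:flow}
\|\phi_\tau^*P\|_k\lesssim\|P\|_k+\|P\|_0\|Y\|_{k+1},\qquad
0\leq\tau\leq1,
\end{equation}
for every multivector field $P$.

Finally, let $\phi_i$ be the time-one flows of vector fields $Y_i$ with
$\sum_i\|Y_i\|_k<\infty$ for all $k$. Then the compositions
$\phi_0\circ\dots\circ\phi_{i-1}$ converge in $C^\infty$ to a
diffeomorphism. Indeed, their inverses are the time-$i$ maps of the
time-dependent vector field which equals $-Y_j$ on $[j,j+1)$. Every
$C^k$-norm of this vector field is integrable over $[0,\infty)$. By
Gronwall's inequality, its flow converges in $C^\infty$, and the inverses
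of the differentials of the flow stay bounded.

\end{document}
```

Typesetting correction: the heading of Section 6.2 should read `\subsection{Singularities and topological types}`.
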